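\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in} }
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Convexity and the Stability of Relative Equilibria \\ in the Planar $n$-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Roberts proved that a relative equilibrium of point vortices with positive circulations is linearly
stable exactly when it is a nondegenerate minimum of the Hamiltonian at fixed angular impulse.
We give a short proof in which no eigenvalue or eigenvector is computed. A virial identity shows
that if a solution of the linearized equations has nonpositive energy, then its squared norm is a convex
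function of time. Such a solution cannot be bounded unless it is at rest. Nonlinear stability follows
by Dirichlet's argument, and two classical examples illustrate the criterion.
\end{abstract}

\vspace{.1in}

{\bf Key Words:} $n$-vortex problem, relative equilibria, linear stability, virial identity


\section{Introduction}

In 1979, Yarmchuk, Gordon and Packard~\cite{ygp} photographed arrays of vortices turning rigidly in
superfluid helium. In the same year, Campbell and Ziff~\cite{cz} catalogued such patterns by
numerically minimizing an energy. The patterns are modeled by relative equilibria of the planar
$n$-vortex problem, and a nondegenerate minimum is stable by a classical argument of
Dirichlet~\cite{dirichlet}. The converse is less obvious. A Hamiltonian system can be linearly stable at
a saddle point of its energy, so a search for minima might overlook some stable patterns.

Roberts~\cite[Theorem 3.2]{roberts} showed that this does not happen when the circulations are positive:
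linear stability is equivalent to being a nondegenerate minimum of the Hamiltonian~$H$ on a level surface of the
angular impulse~$I$. He was motivated by a conjecture of Moeckel for the $n$-body
problem~\cite[Problem 16]{acs}, whose four-body case is the subject of recent work by Hu and Wu~\cite{hw}.
Also in 2013, Chen, Kolokolnikov and Zhirov~\cite{ckz} obtained a closely related characterization of stability
in terms of an aggregation model. Roberts later identified the Morse index with the number of
real pairs of eigenvalues~\cite{roberts-morse}, and Hu, Portaluri and Xing~\cite{hpx} treated
circulations of mixed sign.

The proofs of the theorem known to us all compare two spectra. In~\cite{roberts}, and again
in~\cite{roberts-morse}, one diagonalizes the Hessian of~$H$, arranges its eigenvectors in pairs,
and restricts the stability matrix to the plane spanned by each pair. This factors the characteristic polynomial
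and yields a stability criterion in terms of eigenvalues. The criterion is then compared with
the second variation, written in the same eigenbasis.

Here these steps are replaced by differentiating one function twice. Let $\omega > 0$ be the angular velocity, and let
$q$ be the second variation of $H + \omega I$, which is the conserved energy of the linearized flow.
Every solution $v(t)$ of the linearized equations satisfies
$$
\frac{d^2}{dt^2} \|v\|^2 \; = \; 4 \|\dot v\|^2 - 4 \omega \, q(v).
$$
If $q(v) \leq 0$ and $v$ is not at rest, then $\|v\|^2$ is strictly convex, and hence unbounded.
This is the entire converse to Dirichlet's argument.

The framework below is that of~\cite{roberts}. So is the one special property of $H$ that we need, namely that its Hessian
anticommutes with rotation by a right angle. Detecting instability through the convexity of a moment of inertia is an old idea for
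second-order mechanical systems. It goes back to the Lagrange--Jacobi identity, and it underlies
the proof of the energy principle in plasma physics by Laval, Mercier and Pellat~\cite{lmp}.
Our contribution is to observe that the first-order vortex equations, once linearized, obey an identity of the same
kind, and that this identity proves the theorem. We have not found this argument in the literature.

Section~2 sets up the problem in complex notation and recalls the definitions. Section~3 proves the identity,
the main theorem and nonlinear stability. Section~4, on which nothing else depends, contains two examples.
No result from the works above is assumed.


\section{Relative Equilibria}

Consider $n \geq 2$ vortices with circulations $\Gamma_j > 0$ at distinct positions $z_j \in \mathbb{C}$.
We regard $\mathbb{C}^n$ as a real vector space with inner product
$$
\langle u, v \rangle \; = \; \re \sum_j \Gamma_j \, \overline{u_j} \, v_j .
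$$
Norms, gradients, orthogonality and symmetry all refer to this inner product. Multiplication by~$i$ is a
skew-symmetric isometry. The Hamiltonian and the angular impulse are
$$
H(z) \; = \; - \sum_{j<k} \Gamma_j \Gamma_k \ln |z_j - z_k| , \qquad I(z) \; = \; \tfrac{1}{2} \|z\|^2 ,
$$
and the equations of motion are
\begin{equation}
\dot z \; = \; -i \nabla H(z), \qquad \mbox{where} \quad
(\nabla H(z))_j \; = \; - \sum_{k \neq j} \frac{\Gamma_k}{\overline{z_j} - \overline{z_k}} \, .
\label{eq:motion}
\end{equation}

A configuration $a \in \mathbb{C}^n$ is a {\em relative equilibrium} with angular velocity $\omega \neq 0$
if $e^{i \omega t} a$ solves~(\ref{eq:motion}), that is, if $\nabla H(a) = -\omega a$. Fix such a
configuration and put $G = H + \omega I$. In the frame rotating with angular velocity~$\omega$, the equations become
\begin{equation}
\dot z \; = \; -i \nabla G(z),
\label{eq:rot}
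\end{equation}
and $a$ is a rest point. Let $S$ be the derivative of $\nabla G$ at~$a$, and let $q(v) = \langle Sv, v \rangle$ be the
second variation of~$G$. Being a Hessian, $S$ is symmetric.

\begin{lemma}
We have $\omega > 0$, $Sa = 2 \omega a$, $S(ia) = 0$ and
\begin{equation}
S(iv) + i Sv \; = \; 2 \omega \, i v \quad \mbox{for all } v \in \mathbb{C}^n .
\label{eq:anti}
\end{equation}
\label{lemma:hessian}
\end{lemma}

\pf
Differentiating the formula for $\nabla H$ gives $Sv = \omega v + Av$, where
\begin{equation}
(Av)_j \; = \; \sum_{k \neq j} \Gamma_k \, \frac{\overline{v_j} - \overline{v_k}}{(\overline{a_j} - \overline{a_k})^2} \, .
\label{eq:A}
\end{equation}
By inspection, $A(iv) = -iAv$ and $Aa = -\nabla H(a) = \omega a$. These give~(\ref{eq:anti}) and the values of
$Sa$ and $S(ia)$. Combining the terms $(j,k)$ and $(k,j)$ in $\langle Aa, a \rangle$ gives
$\omega \|a\|^2 = \sum_{j<k} \Gamma_j \Gamma_k > 0$.
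\enpf

\subsection{Linear Stability and Nondegenerate Minima}

The linearization of~(\ref{eq:rot}) at $a$ is
\begin{equation}
\dot v \; = \; Bv, \qquad B \; = \; -iS .
\label{eq:lin}
\end{equation}
The real plane $V = \mbox{span}\{a, ia\}$ of dilations and rotations is invariant under the symmetric operator~$S$ and the
skew-symmetric operator~$i$. Hence its orthogonal complement $V^\perp$ is invariant under both, and therefore under~$B$.
On~$V$ we have $B^2 = 0$, which accounts for the two zero eigenvalues forced by symmetry. The definitions
of~\cite{roberts} set these aside as follows.

\begin{define}
The relative equilibrium $a$ is {\em linearly stable} if, in some basis of $V^\perp$, the restriction of $B$ is
block diagonal with blocks
$\left[ \begin{smallmatrix} 0 & \beta \\ -\beta & 0 \end{smallmatrix} \right]$, $\beta \neq 0$.
It is a {\em nondegenerate minimum} of $H$ on the sphere $I = I(a)$ if $q$ has index zero and nullity one
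on the tangent space of that sphere at~$a$.
\end{define}

The first condition says that $B|_{V^\perp}$ is invertible and diagonalizable over~$\mathbb{C}$ with imaginary spectrum.
By the Jordan form, this is equivalent to
\begin{itemize}
\item[{\bf (L)}] every nonzero solution of~(\ref{eq:lin}) in $V^\perp$ is bounded on $\mathbb{R}$ and has $\dot v \neq 0$ at all times.
\end{itemize}
The tangent space in the second condition is $\mathbb{R} \, ia \oplus V^\perp$. Since $S(ia) = 0$, that condition is equivalent to
\begin{itemize}
\item[{\bf (M)}] $q$ is positive definite on $V^\perp$.
\end{itemize}


\section{A Convexity Approach}

We begin with the identity announced in the introduction.

\begin{lemma}
Along every solution of~(\ref{eq:lin}), $q(v)$ is constant and
\begin{equation}
\frac{d^2}{dt^2} \|v\|^2 \; = \; 4 \|\dot v\|^2 - 4 \omega \, q(v).
\label{eq:virial}
\end{equation}
\label{lemma:virial}
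\end{lemma}

\pf
Since $Sv = i \dot v$, the derivative of $q(v)$ is $2 \langle i \dot v, \dot v \rangle = 0$.
Applying~(\ref{eq:anti}) to $\dot v$ gives
\begin{equation}
\ddot v \; = \; -iS \dot v \; = \; (S - 2 \omega)(i \dot v) \; = \; S^2 v - 2 \omega Sv .
\label{eq:second}
\end{equation}
Thus $\langle \ddot v, v \rangle = \|Sv\|^2 - 2 \omega q(v) = \|\dot v\|^2 - 2 \omega q(v)$.
Substitute this into $\frac{d^2}{dt^2} \|v\|^2 = 2 \|\dot v\|^2 + 2 \langle \ddot v, v \rangle$.
\enpf

\begin{theorem}[Roberts]
Let all circulations be positive. A relative equilibrium $a$ is linearly stable if and only if it is a
nondegenerate minimum of $H$ on the level surface $I = I(a)$.
\label{thm:main}
\end{theorem}

\pf
Let $v(t)$ be any nonzero solution of~(\ref{eq:lin}) in $V^\perp$.

Assume {\bf (L)}. If the constant $q(v)$ were nonpositive, then~(\ref{eq:virial}) would give
$\frac{d^2}{dt^2} \|v\|^2 \geq 4 \|\dot v\|^2 > 0$ for all~$t$. But a strictly convex function on $\mathbb{R}$ cannot be
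bounded. So $q(v) > 0$, and since $v(0)$ is an arbitrary nonzero vector of $V^\perp$, {\bf (M)} holds.

Assume {\bf (M)}. Then $v(t)$ stays on an ellipsoid $q = \mbox{const} > 0$ in $V^\perp$, so it is bounded. Also $\dot v$ never
vanishes, because $\langle i \dot v, v \rangle = q(v) > 0$. So {\bf (L)} holds.
\enpf

\begin{remark}
\begin{enumerate}
\item Averaging~(\ref{eq:virial}) along a bounded solution gives the virial theorem
$$
\omega \, q(v) \; = \; \lim_{T \to \infty} \frac{1}{T} \int_0^T \|\dot v\|^2 \, dt .
$$
The energy of a bounded oscillation is therefore its mean square speed divided by~$\omega$.
This explains why a linearly stable relative equilibrium has no modes of negative energy.

\item The same computation recovers the fact, noted in~\cite{roberts}, that spectral stability implies linear stability.
Equation~(\ref{eq:second}) says that $2 \omega S = S^2 - B^2$, so $B^2$ is symmetric.
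If all eigenvalues of $B|_{V^\perp}$ are imaginary and nonzero, then $-B^2$ is positive definite on~$V^\perp$.
Hence so is~$S$, and Theorem~\ref{thm:main} applies. The corresponding relation between individual eigenvalues
appears in~\cite{roberts-morse}. For identical vortices, a reduction to a Hermitian matrix was announced by Aref~\cite{aref}.

\item Changing the sign of every circulation reverses time and preserves both $H$ and the level surfaces of~$I$.
The theorem therefore also holds when all circulations are negative.
\end{enumerate}
\end{remark}

For completeness, we deduce the nonlinear statement~\cite[Theorem 3.5]{roberts} by Dirichlet's method.
Let $d(z)$ be the distance from $z$ to the circle $\{ e^{i \theta} a \}$. We call $a$ {\em nonlinearly stable} if, for each
$\epsilon > 0$, every solution of~(\ref{eq:rot}) starting close enough to $a$ exists and satisfies
$d(z(t)) < \epsilon$ for all $t \in \mathbb{R}$.

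\begin{theorem}[Roberts]
For positive circulations, linear stability of a relative equilibrium implies nonlinear stability.
\label{thm:nonlinear}
\end{theorem}

\pf
By {\bf (M)} and $Sa = 2 \omega a$, the form $q$ is positive definite on $\mathbb{R} a \oplus V^\perp$, the
orthogonal complement of~$ia$. If $e^{i \theta} a$ is a point of the circle nearest to~$z$, then
$v = e^{-i \theta} z - a$ lies in this complement and $\|v\| = d(z)$. Rotation invariance and Taylor's theorem
now give $c, \eta > 0$ such that the tube $d \leq \eta$ contains no collisions and, on this tube,
$$
G(z) - G(a) \; = \; \tfrac{1}{2} q(v) + O(\|v\|^3) \; \geq \; c \, d(z)^2 .
$$
Let $\epsilon \leq \eta$. If $z(0)$ is close enough to~$a$, then $d(z(0)) < \epsilon$ and $G(z(0)) - G(a) < c \epsilon^2$.
Since~(\ref{eq:rot}) conserves~$G$, the solution never reaches $d = \epsilon$ in either time direction. It remains in a compact
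set free of collisions, and so exists for all time.
\enpf


\section{Two Examples}

We apply the criterion to two known cases, still with positive circulations. By~(\ref{eq:A}),
\begin{equation}
q(v) \; = \; \omega \|v\|^2 + \re \sum_{j<k} \Gamma_j \Gamma_k \, w_{jk}^2 , \qquad
w_{jk} \; = \; \frac{v_j - v_k}{a_j - a_k} \, .
\label{eq:q}
\end{equation}

\subsection{The Equilateral Triangle}

Take a triangle with unit sides and $\sum_j \Gamma_j a_j = 0$. By~(\ref{eq:motion}), it is a relative equilibrium with
$\omega = \Gamma_1 + \Gamma_2 + \Gamma_3$. Lagrange's identity gives
$\omega \|v\|^2 = | \sum_j \Gamma_j v_j |^2 + \sum_{j<k} \Gamma_j \Gamma_k |w_{jk}|^2$, so
$$
q(v) \; = \; \Big| \sum_j \Gamma_j v_j \Big|^2 + 2 \sum_{j<k} \Gamma_j \Gamma_k \, (\re w_{jk})^2 .
$$
This vanishes only if $v$ fixes the center of vorticity and, to first order, the three side lengths. A triangle is
infinitesimally rigid, so such a $v$ is a real multiple of~$ia$. Thus {\bf (M)} holds, and we recover the stability
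result of Synge~\cite{synge} for positive circulations.

\subsection{Collinear Configurations}

Let $n \geq 3$. After rotating and relabeling, a collinear relative equilibrium has real positions $a_1 < \cdots < a_n$.
Subtracting the first component of $\nabla H(a) = -\omega a$ from the second gives
$$
\omega \; = \; \frac{\Gamma_1 + \Gamma_2}{(a_2 - a_1)^2} - \sum_{k \geq 3} \frac{\Gamma_k}{(a_k - a_1)(a_k - a_2)}
\; < \; \frac{\Gamma_1 + \Gamma_2}{(a_2 - a_1)^2} \, .
$$
The vector $v = i (\Gamma_2, -\Gamma_1, 0, \ldots, 0)$ is tangent to the sphere $I = I(a)$ and makes every $w_{jk}^2$ real and
nonpositive. Keeping only $w_{12}$ in~(\ref{eq:q}), we find
$$
q(v) \; \leq \; \Gamma_1 \Gamma_2 (\Gamma_1 + \Gamma_2) \left( \omega - \frac{\Gamma_1 + \Gamma_2}{(a_2 - a_1)^2} \right) \; < \; 0 .
$$
By Theorem~\ref{thm:main}, $a$ is not linearly stable. This is the instability assertion of~\cite[Corollary 3.3]{roberts}, where
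an argument of Conley is used to obtain the finer result that all nontrivial eigenvalues are real.


\section{Conclusion}

For vortices of one sign, the equivalence of linear stability and nondegenerate minimality rests on two facts about the linearized flow.
Positive energy confines a solution to an ellipsoid, while nonpositive energy makes its squared norm convex in time.
The second fact is the identity~(\ref{eq:virial}), which holds because the vortex velocities are antiholomorphic functions of the
positions. The sign of the circulations enters only through the positivity of the inner product and of~$\omega$.


\begin{thebibliography}{99}

\bibitem{acs} A. Albouy, H. E. Cabral and A. A. Santos, Some problems on the classical $n$-body problem,
{\em Celestial Mech. Dynam. Astronom.} {\bf 113} (2012), 369--375.

\bibitem{aref} H. Aref, Linear stability of relative equilibria of identical point vortices, abstract EU.1,
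Annual Meeting of the APS Division of Fluid Dynamics, 2008.

\bibitem{cz} L. J. Campbell and R. M. Ziff, Vortex patterns and energies in a rotating superfluid,
{\em Phys. Rev. B} {\bf 20} (1979), 1886--1902.

\bibitem{ckz} Y. Chen, T. Kolokolnikov and D. Zhirov, Collective behaviour of large number of vortices in the plane,
{\em Proc. R. Soc. A} {\bf 469} (2013), 20130085.

\bibitem{dirichlet} P. G. Lejeune Dirichlet, \"Uber die Stabilit\"at des Gleichgewichts,
{\em J. Reine Angew. Math.} {\bf 32} (1846), 85--88.

\bibitem{hpx} X. Hu, A. Portaluri and Q. Xing, Morse index and stability of the planar $N$-vortex problem, arXiv:1905.05297.

\bibitem{hw} X. Hu and L. Wu, Moeckel's stability conjectures for circular relative equilibria and regimes of elliptic
instability in the planar four-body problem, arXiv:2612.05960.

\bibitem{lmp} G. Laval, C. Mercier and R. Pellat, Necessity of the energy principles for magnetostatic stability,
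{\em Nucl. Fusion} {\bf 5} (1965), 156--158.

\bibitem{roberts} G. E. Roberts, Stability of relative equilibria in the planar $n$-vortex problem,
{\em SIAM J. Appl. Dyn. Syst.} {\bf 12} (2013), 1114--1134. Statement numbers refer to arXiv:1301.6194.

\bibitem{roberts-morse} G. E. Roberts, Morse theory and relative equilibria in the planar $n$-vortex problem,
{\em Arch. Ration. Mech. Anal.} {\bf 228} (2018), 209--236; arXiv:1709.01242.

\bibitem{synge} J. L. Synge, On the motion of three vortices, {\em Canad. J. Math.} {\bf 1} (1949), 257--270.

\bibitem{ygp} E. J. Yarmchuk, M. J. V. Gordon and R. E. Packard, Observation of stationary vortex arrays in rotating
superfluid helium, {\em Phys. Rev. Lett.} {\bf 43} (1979), 214--217.

\end{thebibliography}

\end{document}
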